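\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Symmetric Consecutive Collision Orbits above the First Critical Energy Value: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang and Ruck on symmetric consecutive collision orbits in the planar circular restricted three-body problem. No contact topology or Floer homology is used. A virial identity bounds the duration of an orbit by its action. A mountain pass argument based on the Borsuk--Ulam theorem then yields a periodic symmetric collision orbit or infinitely many symmetric consecutive collision orbits, at every regular energy below the second critical value. Slightly above the first critical value, a shooting argument gives two symmetric consecutive collision orbits with each primary, without any genericity assumption.
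\end{abstract}

\noindent\textbf{Keywords:} Celestial Mechanics $\cdot$ Collision Orbits $\cdot$ Mountain Pass Theorem $\cdot$ Shooting Method

\medskip
\noindent\textbf{Mathematics Subject Classification:} 70F16 $\cdot$ 70F07 $\cdot$ 58E05

\section{Introduction}

In the planar circular restricted three-body problem, a massless particle is attracted by two primaries, which revolve on circles in the plane of its motion. In a frame that turns with the primaries, the system has a conserved energy. It is also invariant under reflection in the line of the primaries combined with time reversal. At low energy, a particle near one primary cannot reach the other. At the first critical energy value a passage opens between them, and at the second a passage opens towards infinity.

Albers, Frauenfelder, van Koert and Paternain \cite{AFKP12} showed that the bounded regularized energy levels are of contact type below and slightly above the first critical value. This made Floer homology available for the study of consecutive collision orbits, which leave a primary and fall back into it. Such orbits were found below the first critical value by Frauenfelder and Zhao \cite{FZ19}, and symmetric ones by Ruck \cite{Ru24}. For perturbative results at very negative energies, see \cite{MORS23}. Kang and Ruck \cite{KR25} treated energies slightly above the first critical value. They proved the alternative in (i) below with equivariant Rabinowitz Floer homology, and they obtained two orbits for generic parameters by analytic continuation. Bro\'ci\'c and Frauenfelder \cite{BF25} reproved the alternative, using the invariance of wrapped Floer homology under subcritical handle attachment.

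We prove the following statement, which contains Theorem A of \cite{KR25}.

\medskip
\noindent\textbf{Theorem A.} {\it Fix any mass ratio and either of the two primaries. Let $c_1<c_2$ be the two smallest critical energy values.
\begin{enumerate}
\item[(i)] At every energy $c<c_2$ with $c\neq c_1$, there is a periodic symmetric collision orbit, or there are infinitely many geometrically distinct symmetric consecutive collision orbits, with this primary.
\item[(ii)] There is $\epsilon>0$ such that, at every energy $c\in(c_1,c_1+\epsilon)$, there are at least two geometrically distinct symmetric consecutive collision orbits with this primary.
\end{enumerate}}

\noindent The two parts are Corollaries \ref{cor:many} and \ref{cor:two}. As in the proofs of \cite{KR25,BF25}, consecutive collision orbits are understood as chords of the regularized flow, so those in (i) may have further collisions between their endpoints. The two orbits in (ii) have none.

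\medskip

Here is the plan. Write $x+iy$ for the position of the particle, with the primaries on the $x$-axis. Along an orbit, the action density equals
\[
x'^2+Wy^2
\]
up to a total derivative, where $W$ is positive on the bounded Hill's region. This gives Proposition \ref{prop:action}, which replaces the contact property and needs no analysis of the passage between the primaries. In elliptic coordinates, the free-time action of paths issuing from a collision is an even functional. In Proposition \ref{prop:minimax}, the Borsuk--Ulam theorem shows that its critical values are unbounded, and (i) follows. Part (ii) is independent of this. In Proposition \ref{prop:shoot} we vary the direction in which the particle leaves the primary and use the connectedness of an interval. Apart from the Borsuk--Ulam theorem, we quote only textbook facts about the Lagrange points and Hill's regions.

The methods are classical. The minimax scheme is the symmetric mountain pass of Ambrosetti and Rabinowitz \cite{AR73}. The symmetry it uses is the deck transformation of the regularization, which also drives \cite{Ru24,KR25}. For the free-time action see \cite{Ab13}, and \cite{As16} for conormal boundary conditions. The weighted gradient in Lemma \ref{lem:deform} follows Contreras' approach \cite{Co06} to the Palais--Smale condition on contact type levels. The positivity of $W$ is due to Birkhoff \cite{Bi15} below $c_1$ and to Nicholls \cite{Ni18} below $c_2$, and we give a short proof of it. The shooting argument is modelled on Birkhoff's construction of the retrograde orbit \cite{Bi15}, which Liu and Salom\~ao \cite{LS25} extended slightly above $c_1$.

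\section{The Regularized Equations of Motion}

Identify the plane with $\C$. After a translation, and a half-turn if necessary, the chosen primary lies at $0$ and the other at $1$. Let their masses be $m\in(0,1)$ and $n=1-m$. For $q=x+iy$ put
\[
r=|q|,\qquad \rho=|q-1|,\qquad \Omega=mf(r)+nf(\rho),\qquad\text{where } f(r)=\frac{r^2}{2}+\frac1r .
\]
With a prime denoting the derivative in the time $t$, the motions of energy $c$ satisfy
\begin{equation}\label{eq:motion}
x''=2y'+\Omega_x,\qquad y''=-2x'+\Omega_y,\qquad \tfrac12|q'|^2-\Omega=c .
\end{equation}
This energy differs from the usual Hamiltonian by the constant $mn/2$. An orbit is \emph{symmetric} if its image is invariant under $(q,q')\mapsto(\bar q,-\bar q')$.

We use two standard facts \cite[Chapter 5]{FK18}. First, $c_1=-\Omega(d)$, where $d\in(0,1)$ is the critical point of $\Omega$ between the primaries. Second, consider the Hill's region $\{\Omega+c\ge0\}$, with the primaries included. For $c<c_2$, its component $K$ containing $0$ is compact and has positive distance from the other components.

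\subsection{Levi-Civita and elliptic coordinates}

Let $F(z)=z^2$ or $F(z)=\sin^2z$, and write $z=u+iv$. Substitute $q=F(z)$ and $dt=|F_z|^2\,ds$, where $F_z=dF/dz$, and let a dot denote $d/ds$. Then $q'=\dot z/\overline{F_z}$, and \eqref{eq:motion} becomes
\begin{equation}\label{eq:reg}
\ddot z+2i|F_z|^2\dot z=\nabla U,\qquad \tfrac12|\dot z|^2=U,\qquad\text{where } U=|F_z|^2\,(\Omega\circ F+c).
\end{equation}

The choice $F=z^2$ is Levi-Civita's regularization. Here $r=|z|^2$ and $|F_z|^2=4r$, so $U$ is smooth on $\{r<1\}$.

The choice $F=\sin^2z$ is Birkhoff's regularization, written in the variable $z$ instead of $e^{2iz}$. Here $r=|\sin z|^2$, $\rho=|\cos z|^2$ and $|F_z|^2=4r\rho$. Hence $U$ is smooth on $\C$, and it is positive at the zeros of $F_z$, which are the points over the primaries. In particular, collision times are isolated. In both cases $U(0)=4m$.

For $F=\sin^2z$, the \emph{regularized energy level} is the quotient of $\{\frac12|\dot z|^2=U\}$ by the maps induced by $z\mapsto\pm z+k\pi$, $k\in\Z$. These maps act freely on it and preserve the flow. A \emph{consecutive collision orbit} is a nonconstant segment of a flow line whose endpoints are collisions with the chosen primary. If this flow line is closed, it is a \emph{periodic collision orbit}. Two orbits are \emph{geometrically distinct} if they have different images.

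\begin{lemma}\label{lem:reflect}
Let $z:[0,T]\to\C$, $T>0$, solve \eqref{eq:reg} with $z(0)=0$. Suppose that $z(T)$ lies on the real or the imaginary axis and that $\dot z(T)$ is orthogonal to that axis. Then $z$ extends to $[0,2T]$ and gives a symmetric consecutive collision orbit.
\end{lemma}

\begin{proof}
Since $F(\pm\bar z)=\overline{F(z)}$, both curves $s\mapsto\pm\bar z(2T-s)$ solve \eqref{eq:reg}. One of them has the same position and velocity as $z$ at $s=T$, so it continues $z$. Thus $z(2T)=0$ and $q(2T-s)=\bar q(s)$.
\end{proof}

\subsection{A lower bound for the action}\label{sec:action}

From here to the end of Section \ref{sec:minimax}, let $F=\sin^2 z$ and $c<c_2$, $c\neq c_1$. Note that
\[
\Omega_y=-Wy,\qquad\text{where } W=\frac{m}{r^3}+\frac{n}{\rho^3}-1 .
\]

\begin{lemma}\label{lem:W}
$W>0$ on $K$, away from the primaries.
\end{lemma}

\begin{proof}
Suppose that $W\le0$ at a point of $K$, and move from this point vertically away from the $x$-axis. Then $W$ decreases, so $\Omega$ increases. The whole ray therefore lies in $K$, which contradicts compactness.
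\end{proof}

The first equation in \eqref{eq:reg} is the Euler--Lagrange equation of
\[
L(z,\dot z)=\tfrac12|\dot z|^2+A(z)\cdot\dot z+U(z),\qquad\text{where } A(z)\cdot\dot z=-2y\dot x
\]
and $x+iy=F(z)$. Observe that $A$ vanishes on the imaginary axis, since $y=0$ there.

We cut $L$ off outside the Hill's region. Choose a smooth compactly supported function $\chi:\C\to[0,1]$ that equals $1$ near $K$ and satisfies $\Omega+c<0$ on $\operatorname{supp}\chi\setminus K$. Replace $A$ by $(\chi\circ F)A$ and $U$ by $(\chi\circ F)(U+1)-1$, keeping the notation. Then:
\begin{itemize}
\item $L$ is invariant under the maps induced by $z\mapsto\pm z+k\pi$;
\item $A=0$ and $U=-1$ for large $|v|$, so $A$, $U$ and their derivatives are bounded;
\item $\{U\ge0\}=F^{-1}(K)$, and $L$ is unchanged near this set.
\end{itemize}
The Euler--Lagrange flow of $L$ preserves $e=\frac12|\dot z|^2-U$ and is complete. Its solutions with $e=0$ are exactly the solutions of \eqref{eq:reg} over $K$. The set $\{|e|\le\frac12\}$ is compact modulo $z\mapsto z+\pi$.

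\begin{proposition}\label{prop:action}
There are $\delta,C>0$ such that every solution $z:[0,T]\to\C$ of the Euler--Lagrange equation of $L$ with $|e|\le\delta$ satisfies
\[
\int_0^TL\,ds\ \ge\ \delta T-C .
\]
\end{proposition}

\begin{proof}
Let $\Phi(z,\dot z)=y\dot y/|F_z|^2$, which is $yy'$ in the original time. We have $|\Phi|\le|y||\dot z|/(2\sqrt{r\rho})$ and $|y|\le\min(r,\rho)$. So $\Phi$ extends continuously by $0$ over the primaries.

Consider a solution with $e=0$. Away from collisions,
\[
L\,ds=(|\dot z|^2-2y\dot x)\,ds=(x'^2+y'^2-2yx')\,dt,
\]
while \eqref{eq:motion} gives $(yy')'=y'^2-2yx'-Wy^2$. Hence
\begin{equation}\label{eq:virial}
L\,ds-d\Phi=(x'^2+Wy^2)\,dt .
\end{equation}
By Lemma \ref{lem:W}, the right side is nonnegative. It can vanish on an interval only at an equilibrium, and there is none because $c$ is a regular value. Since collisions are isolated and $\Phi$ is continuous, the number
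\[
I=\int_0^1L\,ds-\Phi\big|_{s=0}^{s=1}
\]
is positive whenever $e=0$.

Now $I$ is a continuous function of the initial condition, invariant under $z\mapsto z+\pi$. By compactness there is $\delta\in(0,\frac12)$ with $I\ge\delta$ on $\{|e|\le\delta\}$. Sum this inequality over the $\lfloor T\rfloor$ unit intervals in $[0,\lfloor T\rfloor]$. The claim follows because $L$ and $\Phi$ are bounded on $\{|e|\le\delta\}$.
\end{proof}

\section{Consecutive Collision Orbits and the Mountain Pass}\label{sec:minimax}

\subsection{The free-time action functional}

Consider the real Hilbert space
\[
X=\{z\in H^1([0,1],\C):\ z(0)=0,\ \operatorname{Re}z(1)=0\},\qquad \|z\|^2=\int_0^1|\dot z|^2\,ds .
\]
For $(z,\tau)\in X\times\R$ put $T=\exp\tau$ and
\[
\cA(z,\tau)=\int_0^1\Big(\frac{|\dot z|^2}{2T}+A(z)\cdot\dot z+T\,U(z)\Big)ds .
\]
This is the integral of $L$ along the rescaled path $s\mapsto z(s/T)$, $s\in[0,T]$. The functional $\cA$ is smooth and invariant under the involution $\sigma(z,\tau)=(-z,\tau)$.

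We have $\nabla_z\cA=0$ exactly when the rescaled path solves the Euler--Lagrange equation and satisfies the natural boundary condition. That condition is $\dot v(T)=0$, because $A$ vanishes on the imaginary axis. At such a point,
\[
\partial_\tau\cA=-Te .
\]
So every critical point of $\cA$ gives a solution to which Lemma \ref{lem:reflect} applies.

\begin{lemma}\label{lem:PS}
If $\tau_j$ and $\cA(z_j,\tau_j)$ are bounded and $\nabla_z\cA(z_j,\tau_j)\to0$, then $(z_j,\tau_j)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $M$ bound $|A|$ and $|U|$. Since $\cA\ge\|z\|^2/(2T)-M\|z\|-MT$, the norms $\|z_j\|$ are bounded. Along a subsequence, $\tau_j$ converges, and $z_j\to z$ weakly in $X$ and uniformly. With $\zeta_j=z_j-z$ we get
\[
\int_0^1\Big(\frac{\dot z_j\cdot\dot\zeta_j}{T_j}+A(z_j)\cdot\dot\zeta_j+\big(DA(z_j)\zeta_j\big)\cdot\dot z_j+T_j\nabla U(z_j)\cdot\zeta_j\Big)ds=\langle\nabla_z\cA(z_j,\tau_j),\zeta_j\rangle\to0 .
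\]
The last three terms of the integral tend to $0$, because $\zeta_j\to0$ weakly and uniformly. Hence $\langle z_j,z_j-z\rangle\to0$, and so $z_j\to z$ in $X$.
\end{proof}

\begin{lemma}\label{lem:deform}
Suppose that $b>0$ is not a critical value of $\cA$. Then there are $\kappa>0$ and a continuous map $X\times\R\to X\times\R$ that commutes with $\sigma$, fixes $\{\cA\le0\}$ pointwise, and sends $\{\cA\le b+\kappa/2\}$ into $\{\cA\le b-\kappa/2\}$.
\end{lemma}

\begin{proof}
We claim that, for some $\kappa\in(0,b)$, the gradient $\nabla_z\cA$ has no zero in
\[
Z=\{|\cA-b|\le\kappa,\ |\partial_\tau\cA|\le\kappa\}.
\]
Otherwise there are points $(z_j,\tau_j)$ with $\nabla_z\cA=0$, $\cA\to b$ and $T_je_j\to0$. If $T_j\to\infty$ along a subsequence, then $e_j\to0$, and Proposition \ref{prop:action} gives $\cA\to\infty$. If $T_j\to0$ along a subsequence, then
\[
\frac{\|z_j\|^2}{2T_j}=T_je_j+T_j\int_0^1U(z_j)\,ds\to0,
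\]
so all three terms of $\cA$ tend to $0$. Both cases contradict $\cA\to b$. Thus $\tau_j$ is bounded, and Lemma \ref{lem:PS} produces a critical point at level $b$. This contradiction proves the claim.

By the claim and Lemma \ref{lem:PS}, $\|\nabla_z\cA\|$ has a positive lower bound on $Z\cap\{|\tau|\le N\}$ for each $N$. We can therefore choose a smooth function $\lambda:\R\to(0,\infty)$ so large that
\[
Q:=\lambda(\tau)\|\nabla_z\cA\|^2+(\partial_\tau\cA)^2\ \ge\ \kappa^2\qquad\text{on }\{|\cA-b|\le\kappa\}.
\]
Let $\psi:\R\to[0,1]$ be smooth, supported in $(b-\kappa,b+\kappa)$, and equal to $1$ on $[b-\kappa/2,b+\kappa/2]$. The smooth vector field
\[
Y=-\frac{\psi(\cA)}{Q}\,\big(\lambda(\tau)\nabla_z\cA,\ \partial_\tau\cA\big)
\]
is $\sigma$-equivariant and satisfies $d\cA(Y)=-\psi(\cA)$. Its $\tau$-component is bounded by $1/\kappa$, and its $z$-component by $\sqrt{\lambda(\tau)}/\kappa$. Its flow is therefore complete, and the time-$\kappa$ map has the required properties.
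\end{proof}

\subsection{Critical points of large action}

We use the Borsuk--Ulam theorem in the following form \cite[\S4]{De85}: if $O\subset\R^{k+1}$ is a bounded open neighbourhood of $0$ with $O=-O$, then every continuous odd map $\partial O\to\R^k$ has a zero.

\begin{proposition}\label{prop:minimax}
The functional $\cA$ has arbitrarily large critical values.
\end{proposition}

\begin{proof}
Since $U(0)=4m$ and $A(0)=0$, there is $\eta>0$ such that $U\ge2m$ and $|A|\le\sqrt m$ on $\{|z|\le\eta\}$. Fix an integer $N\ge1$ and put $\ell=\eta\sqrt N$. Let $E\subset X$ consist of the paths $iv$, where $v$ is a real polynomial of degree at most $2N+1$ with $v(0)=0$. Thus $\dim E=2N+1$.

Suppose that $R_j\to\infty$ and that $w_j\in E$ are unit vectors converging to some $w$. Since $w$ has finitely many zeros, dominated convergence gives $\int_0^1U(R_jw_j)\,ds\to-1$. As the unit sphere of $E$ is compact, we can therefore fix $R>\ell$ such that $\int_0^1U(z)\,ds\le-\frac12$ on the boundary of the ball $B=\{z\in E:\|z\|\le R\}$. The term involving $A$ vanishes on $E$, so
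\[
\cA(z,\log R)\le\frac R2-\frac R2=0\qquad\text{for }z\in\partial B .
\]
Let $\mathcal G$ be the set of continuous maps $g:B\to X\times\R$ with $g(-z)=\sigma g(z)$ on $B$ and $g(z)=(z,\log R)$ on $\partial B$. It is nonempty, and we set
\[
b=\inf_{g\in\mathcal G}\ \max_B\ \cA\circ g<\infty .
\]

We first show that $b\ge\ell\sqrt m$. Let $g\in\mathcal G$, and let $h:B\to X$ be its first component. Since $h$ is odd and $\ell<R$, the set $O=\{z\in B:\|h(z)\|<\ell\}$ is a bounded open symmetric neighbourhood of $0$ in $E$, and $\|h\|=\ell$ on $\partial O$. Apply the Borsuk--Ulam theorem to
\[
\partial O\to\C^N,\qquad z\mapsto\big(h(z)(j/N)\big)_{j=1,\dots,N}.
\]
We obtain a point $(\zeta,\tau)\in g(B)$ with $\|\zeta\|=\ell$ and $\zeta(j/N)=0$ for $j=0,\dots,N$. By the Cauchy--Schwarz inequality, $|\zeta|\le\ell/\sqrt N=\eta$ on $[0,1]$. Hence
\[
\cA(\zeta,\tau)\ \ge\ \frac{\ell^2}{2T}+2mT-\ell\sqrt m\ \ge\ \ell\sqrt m .
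\]

If $b$ were not a critical value, we could choose $g\in\mathcal G$ with $\max\cA\circ g\le b+\kappa/2$ and compose it with the map of Lemma \ref{lem:deform}. The result would be an element of $\mathcal G$ on which $\cA\le b-\kappa/2$, which is impossible. So $b$ is a critical value, and $b\ge\eta\sqrt{mN}$ with $N$ arbitrary.
\end{proof}

\begin{corollary}\label{cor:many}
Let $c<c_2$ and $c\ne c_1$. At energy $c$ there is a periodic symmetric collision orbit, or there are infinitely many geometrically distinct symmetric consecutive collision orbits, with the chosen primary.
\end{corollary}

\begin{proof}
Take critical points $(z_j,\tau_j)$ of $\cA$ with values tending to $\infty$. Since $L$ is bounded on $\{e=0\}$, we have $T_j\to\infty$. Lemma \ref{lem:reflect} turns them into symmetric consecutive collision orbits of durations $2T_j$.

If one of these lies on a closed flow line, that flow line is a periodic symmetric collision orbit. Otherwise they all lie on injective flow lines. The image of a segment of such a flow line determines its duration, so infinitely many of the images are distinct.
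\end{proof}

\section{Two Symmetric Consecutive Collision Orbits by Shooting}

In this section $F=z^2$, with no cutoff. Equation \eqref{eq:reg} reads
\begin{equation}\label{eq:LC}
\ddot u=8r\dot v+U_u,\qquad \ddot v=-8r\dot u+U_v,\qquad U=4m+2mr^3+4r\big(nf(\rho)+c\big),
\end{equation}
where $r=u^2+v^2$ and $\rho^2=r^2-2(u^2-v^2)+1$. Differentiation gives $U_u=8uP_-$ and $U_v=8vP_+$, with
\[
P_\pm=\tfrac32mr^2+nf(\rho)+c+nr(r\pm1)(1-\rho^{-3}).
\]

\subsection{The potential at the first critical value}

\begin{lemma}\label{lem:signs}
Let $c=c_1$. Then $P_\pm<0$ on the disc $\{r<d\}$, and every solution of \eqref{eq:reg} with $z(0)=0$ stays in this disc for all time.
\end{lemma}

\begin{proof}
The function $\varphi(r)=(1-r)^{-2}-(1-r)$ is increasing on $[0,1)$ and satisfies $\varphi(r)\ge3r$. The relations $c_1=-\Omega(d)$ and $\Omega_x(d)=0$ read
\[
c_1=-mf(d)-nf(1-d),\qquad m(d^{-1}-d^2)=nd\,\varphi(d).
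\]
For $r\le d$ we have $1-r\le\rho\le1+r$. Since $f$ is convex and $f(1+d)<f(1-d)$, it follows that $f(\rho)\le f(1-d)$, with equality only at $q=d$. So for $r<d$,
\[
\tfrac32mr^2+nf(\rho)+c_1<\tfrac32md^2-mf(d)=-nd\,\varphi(d).
\]
The remaining term of $P_\pm$ is at most $nr\varphi(r)$, because
\[
(1-r)(\rho^{-3}-1)\le\varphi(r),\qquad (1+r)(1-\rho^{-3})\le(1+r)-(1+r)^{-2}\le3r\le\varphi(r).
\]
This proves $P_\pm<0$.

On the circle $r=d$ we have $\Omega+c_1=n\big(f(\rho)-f(1-d)\big)\le0$, with equality only at $q=d$. The only state of energy $c_1$ over this circle is thus an equilibrium, and no other solution can reach it.
\end{proof}

\subsection{The shooting argument}

\begin{proposition}\label{prop:shoot}
There is $\epsilon>0$ such that the following holds for $|c-c_1|<\epsilon$. Equation \eqref{eq:reg} has a solution $z:[0,T]\to\{r<d\}$ with $z(0)=0$ that lies in the open first quadrant for $0<s<T$ and satisfies
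\[
u(T)>0,\qquad v(T)=0,\qquad \dot u(T)=0 .
\]
It also has a solution of the form $iz$, where $z$ has these same properties.
\end{proposition}

\begin{proof}
Rotation by a right angle preserves the form of the differential equations in \eqref{eq:LC} and exchanges the roles of $P_+$ and $P_-$. We use nothing about $P_\pm$ beyond Lemma \ref{lem:signs} and continuity, so it suffices to prove the first assertion.

For $\theta\in[0,\frac\pi2]$, let $z_\theta$ be the solution with $z(0)=0$ and $\dot z(0)=\sqrt{8m}\,(\cos\theta+i\sin\theta)$. Along $z_\theta$, the function $v$ cannot vanish on an interval $[0,s_0]$ with $s_0>0$. Indeed, \eqref{eq:LC} would then give $u^2\dot u=0$, hence $z=0$ on that interval. Put
\[
p=\dot u-8u^2v-\tfrac83v^3,\qquad\text{so that}\qquad \dot p=U_u-16uv\dot u ,
\]
and let $D$ be the closed subset $\{v\ge0,\ p\ge0\}$ of phase space. As long as $z_\theta$ has stayed in $D$ and in the region where $P_\pm<0$, we obtain successively
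\begin{equation}\label{eq:mono}
\dot u\ge p+\tfrac83v^3\ge0,\qquad u\ge0,\qquad \ddot v\le0,\qquad \dot p\le8uP_-\le0 .
\end{equation}

\smallskip
\emph{Step 1: every solution leaves $D$.} Let $c=c_1$, and suppose that some $z_\theta$ stays in $D$ for all $s\ge0$. By Lemma \ref{lem:signs}, $u$ is bounded and \eqref{eq:mono} holds throughout. The function $v$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing. Now $\dot u\ge\frac83v^3$ forces $v\equiv0$, which we have excluded.

So each $z_\theta$ leaves $D$. Compactness of $[0,\frac\pi2]$, continuous dependence and Lemma \ref{lem:signs} give $s_*,\epsilon>0$ with the following property. For $|c-c_1|<\epsilon$, every $z_\theta$ leaves $D$ before time $s_*$, and it satisfies $r<d$ and $P_\pm<0$ on $[0,s_*]$. Fix such an energy $c$.

\smallskip
\emph{Step 2: the two ways of leaving are open conditions.} For $0<\theta<\frac\pi2$, both $v$ and $p$ are positive for small $s>0$. Let $T(\theta)>0$ be the first time at which one of them vanishes. By \eqref{eq:mono}, $u>0$ and $\dot p<0$ on $(0,T(\theta)]$. If $v(T(\theta))=0$, then $\dot v(T(\theta))<0$, because $v$ is concave and positive on $(0,T(\theta))$. So whichever function vanishes at $T(\theta)$ changes sign there. Since also $\dot v(0)>0$ and $p(0)>0$, the disjoint sets
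\[
\Theta_v=\{\theta:\ v=0<p\text{ at }T(\theta)\},\qquad \Theta_p=\{\theta:\ p=0<v\text{ at }T(\theta)\}
\]
are open in $(0,\frac\pi2)$.

\smallskip
\emph{Step 3: both ways occur.} Neither $z_0$ nor $z_{\pi/2}$ stays in $D$ on an interval $[0,s_0]$ with $0<s_0\le s_*$. For $z_0$, the function $v$ would be concave and nonnegative with $v(0)=\dot v(0)=0$, so it would vanish. For $z_{\pi/2}$, the function $p$ would be nonincreasing and nonnegative with $p(0)=0$, so it would vanish. By \eqref{eq:mono}, $u$ and then $v$ would vanish as well. In both cases this has been excluded.

By continuous dependence, $T(\theta)\to0$ as $\theta\to0$ and as $\theta\to\frac\pi2$. Since $p(0)>0$ for $z_0$, all small $\theta$ lie in $\Theta_v$. Since $\dot v(0)>0$ for $z_{\pi/2}$, all $\theta$ close to $\frac\pi2$ lie in $\Theta_p$.

\smallskip
As $(0,\frac\pi2)$ is connected, some $\theta$ lies in neither set. Then $v=p=0$ at $T(\theta)$, and hence $\dot u=0$ there.
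\end{proof}

\begin{corollary}\label{cor:two}
Let $\epsilon$ be as in Proposition \ref{prop:shoot}, and let $c\in(c_1,c_1+\epsilon)$. At energy $c$ there are two geometrically distinct symmetric consecutive collision orbits with the chosen primary. Neither has a collision between its endpoints.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:reflect} to the two solutions of Proposition \ref{prop:shoot}. Both resulting orbits satisfy $0<r<d$ between their endpoints, where each of them meets the $x$-axis exactly once. The first does so at a point with $x>0$, and the second at a point with $x<0$.
\end{proof}

Since the choice of primary was arbitrary, this completes the proof of Theorem A.

\begin{remark}
The corollary in which \cite{KR25} restates part (ii) adds that the two orbits together form a periodic orbit. The argument given there yields this only in the case where a periodic collision orbit exists. The clause is not part of Theorem A of \cite{KR25}, and we do not claim it.
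\end{remark}

\begin{thebibliography}{MORS23}

\bibitem[Ab13]{Ab13} A.~Abbondandolo, \emph{Lectures on the free period Lagrangian action functional}, J. Fixed Point Theory Appl. \textbf{13} (2013), 397--430.

\bibitem[AFKP12]{AFKP12} P.~Albers, U.~Frauenfelder, O.~van Koert and G.~P.~Paternain, \emph{Contact geometry of the restricted three-body problem}, Comm. Pure Appl. Math. \textbf{65} (2012), 229--263.

\bibitem[AR73]{AR73} A.~Ambrosetti and P.~H.~Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem[As16]{As16} L.~Asselle, \emph{On the existence of Euler--Lagrange orbits satisfying the conormal boundary conditions}, arXiv:1507.05883.

\bibitem[Bi15]{Bi15} G.~D.~Birkhoff, \emph{The restricted problem of three bodies}, Rend. Circ. Mat. Palermo \textbf{39} (1915), 265--334.

\bibitem[BF25]{BF25} F.~Bro\'ci\'c and U.~Frauenfelder, \emph{Wrapped Floer homology and the circular restricted three-body problem}, arXiv:2507.23289.

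\bibitem[Co06]{Co06} G.~Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

\bibitem[De85]{De85} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem[FK18]{FK18} U.~Frauenfelder and O.~van Koert, \emph{The Restricted Three-Body Problem and Holomorphic Curves}, Birkh\"auser, 2018.

\bibitem[FZ19]{FZ19} U.~Frauenfelder and L.~Zhao, \emph{Existence of either a periodic collisional orbit or infinitely many consecutive collision orbits in the planar circular restricted three-body problem}, arXiv:1705.02244.

\bibitem[KR25]{KR25} J.~Kang and K.~Ruck, \emph{Consecutive collision orbits in the restricted three-body problem above the first critical energy value}, arXiv preprint, June 2025.

\bibitem[LS25]{LS25} L.~Liu and P.~A.~S.~Salom\~ao, \emph{Finite energy foliations and global dynamics in the restricted three-body problem}, arXiv:2506.17867.

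\bibitem[MORS23]{MORS23} T.~M-Seara, M.~Oll\'e, \'O.~Rodr\'iguez and J.~Soler, \emph{Generalised analytical results on $n$-ejection-collision orbits in the RTBP. Analysis of bifurcations}, arXiv:2203.02950.

\bibitem[Ni18]{Ni18} R.~Nicholls, \emph{Syzygies for periodic orbits in the restricted three-body problem}, arXiv:1807.06351.

\bibitem[Ru24]{Ru24} K.~Ruck, \emph{Tate homology and powered flybys}, arXiv:2203.16991.

\end{thebibliography}
\end{document}
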